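# Anagram-free versus centred chromatic numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A vertex colouring is *anagram-free* if no path splits into two halves that use every colour equally often. The minimum number of colours in such a colouring of $G$, denoted $\chi_{\rm af}(G)$, is at most the centred chromatic number (treedepth) $\chi_{\rm cen}(G)$. Wilson and Wood [*SIDMA* **32**(3)] show that every graph has an anagram-free $8$-colourable subdivision and leave open how large such subdivisions must be. For $K_N$ and a fixed number $c$ of colours, their bounds on the number of division vertices per edge are $\Omega(N^{1/c})$ and $2^{O(N^2)}$. We show that, for each fixed $c\ge17$, the answer lies between $2^{\Omega(N/\log N)}$ and $2^{O(N)}$. We also prove a lower bound for pseudogrids, which implies that $\chi_{\rm cen}(G)\le(\chi_{\rm af}(G)\log n)^{O(1)}$ for every $n$-vertex graph $G$. Finally, we construct cubic graphs with $\chi_{\rm af}(G)\in\Omega(n)$, confirming a conjecture of Kamčev, Łuczak and Sudakov [*CPC* **27**].

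## 1 Introduction

Consider a vertex colouring of a simple graph $G$. A path $v_1,\ldots,v_{2r}$, with $r\ge1$, is an *anagram* if every colour occurs equally often on $v_1,\ldots,v_r$ and on $v_{r+1},\ldots,v_{2r}$. The colouring is *anagram-free* if no path is an anagram. It is *centred* if, in each connected subgraph, some colour occurs exactly once. We write $\chi_{\rm af}(G)$ and $\chi_{\rm cen}(G)$ for the least numbers of colours in colourings of these two kinds. No colour occurs exactly once on an anagram, so $\chi_{\rm af}(G)\le\chi_{\rm cen}(G)$.

Anagram-free colouring was proposed by Alon et al. [2] and first studied by Kamčev, Łuczak and Sudakov [11] and by Wilson and Wood [16]. Bazargani et al. [5] proved that $\chi_{\rm af}$ is unbounded on grids. They observed that it tends to behave like $\chi_{\rm cen}$, with a few exceptions, one of which is highly subdivided graphs.

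Let $\ell_c(N)$ be the least $\ell$ such that $K_N$ has an anagram-free $c$-colourable subdivision with at most $\ell$ division vertices per edge.

**Theorem 1** (Wilson and Wood [17]). *For each fixed $c\ge8$, $\Omega(N^{1/c})\le\ell_c(N)\le2^{O(N^2)}$.*

Wilson and Wood expected that both bounds could be significantly improved. Theorem 1 leaves open whether $\ell_c(N)$ is polynomial in $N$. If it were, some $n$-vertex graphs would have $\chi_{\rm af}\in O(1)$ and $\chi_{\rm cen}\in n^{\Omega(1)}$.

A second gap concerns graphs of small degree. Kamčev et al. [11] show that random $d$-regular graphs have $\chi_{\rm af}\in\Omega(n)$ when $d$ is large. For degree $4$ they obtain $\Omega(\sqrt n/\log n)$, and for maximum degree $3$ the construction in [16] gives $\Omega(\log n/\log\log n)$.

**Conjecture 2** ([11, concluding remarks]). *There are $n$-vertex cubic graphs with $\chi_{\rm af}\in\Omega(n)$.*

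Our starting point is the proof by Bose et al. [6] that any colouring of a $k\times k$ pseudogrid with $\epsilon k$ colours has a path on which no colour is unique. (A pseudogrid is a subgraph that witnesses a grid minor.) Their proof has three steps:

1. Discard the few places where rare colours occur.
2. Choose well-separated representatives of the remaining colours.
3. Run a snake-like path through the pseudogrid, collecting the representatives with local detours.

The point is that whatever the path meets by accident is already matched by a representative. For an anagram, this match must be exact. We therefore replace colours by the vectors in $\mathbb Z^c$ that record how a detour changes the colour counts, and we call a detour *rare* if its effect cannot be reproduced by detours elsewhere. Few detours are rare, and the three steps then lead to the following.

**Lemma 3.** *If an $n$-vertex graph $G$ has a $k\times k$ grid minor, then $\chi_{\rm af}(G)\in\Omega(k^{2/3}/\log n)$.*

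This makes the observation in [5] precise.

**Theorem 4.** *Every graph $G$ with $n\ge2$ vertices satisfies $\chi_{\rm cen}(G)\in O((\chi_{\rm af}(G)\log n)^{15})$. In any proper minor-closed class, $\chi_{\rm cen}(G)\in O(\chi_{\rm af}(G)^{3/2}\log^{5/2}n)$.*

Theorem 1 shows that some dependence on $n$ is needed. In a complete graph, one random collection of detours can correct many errors in succession, which gives a much sharper result.

**Theorem 5.** *For each fixed $c\ge17$, as $N\to\infty$,*
$$2^{\Omega(N/(c\log N))}\le\ell_c(N)\le2^{O(N/c)},$$
*where the implied constants are absolute.*

When we are free to design the graph, we can avoid errors altogether. This proves Conjecture 2.

**Theorem 6.** *There are $\epsilon>0$ and arbitrarily large connected cubic graphs $G$ with $\chi_{\rm af}(G)\ge\epsilon|V(G)|$.*

Theorem 6 is tight up to the value of $\epsilon$. Theorem 5 leaves a factor of $\log N$ in the exponent. We do not know whether the exponent $2/3$ in Lemma 3 can be replaced by $1$.

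Several ingredients besides [6] come from earlier work. The pigeonhole principle for colour counts, the use of equally coloured endpoints, and the use of Hamiltonian gadgets all appear in [11]. Discarding rare colours was used for anagrams by Carmi et al. [7]. Detours with prescribed sums are standard for zero-sum cycles [3, 13], and reserving them in advance is a form of absorption [15]. Repeatedly halving a leftover set with fresh resources is familiar from [4]. Our upper bound refines the exponential-length construction of [17].

## 2 Preliminaries

Logarithms are binary and $[t]:=\{1,\ldots,t\}$. We use the following published results.

- **(R1)** Every path has an anagram-free $4$-colouring [12].
- **(R2)** A graph with no $k\times k$ grid minor has treewidth $O(k^9\log^{O(1)}k)$ [8]. Within a fixed proper minor-closed class, its treewidth is $O(k)$ [9].
- **(R3)** A graph with $n\ge2$ vertices and treewidth $t$ has $\chi_{\rm cen}\in O((t+1)\log n)$ [14].
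- **(R4)** There is a $\delta>0$ such that, for infinitely many $N$, some $(N/2)\times N$ matrix over $\mathbb F_2$ has three ones per column, six ones per row, and no non-zero kernel vector with fewer than $\delta N$ ones [10].

In the lower bounds of Sections 3 and 4, $G$ is an $n$-vertex graph coloured with $c$ colours, and $G$ contains a subdivision of a graph $F$. We identify $V(F)$ with the branch vertices. For $X\subseteq V(G)$, the *histogram* $h(X)\in\mathbb Z^c$ counts the vertices of each colour in $X$. If the edge $uv$ of $F$ has division vertices $D_{uv}$, its *weight* is
$$w(uv):=h(\{u,v\})+2h(D_{uv}).$$
We identify each subgraph of $F$ with its edge vector in $\mathbb Z^{E(F)}$ and extend $w$ linearly. Define
$$\Lambda:=\{-3n,\ldots,3n\}^c,\qquad H:=\lceil\log|\Lambda|\rceil\in O(c\log n).$$
If $X\in\{0,\pm1\}^{E(F)}$ is supported on a subgraph of maximum degree at most $3$, then $w(X)\in\Lambda$.

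**Lemma 7.** *Suppose that $u,v\in V(F)$ are distinct and have the same colour. If $F$ has two distinct, internally disjoint $u$–$v$ paths of equal weight, then $G$ contains an anagram.*

*Proof.* Let $X$ and $Y$ be the interiors of the corresponding paths in $G$. The two weights are $h(\{u,v\})+2h(X)$ and $h(\{u,v\})+2h(Y)$, so $h(X)=h(Y)$. The path consisting of $u$, $X$, $v$, and $Y$ in reverse is an anagram. ∎

A *relation* on $x_1,\ldots,x_t$ is a vector $z\in\{0,\pm1\}^t$ with $\sum_iz_ix_i=0$. A vector is *spanned* by a list if it is a combination of its members with coefficients in $\{0,\pm1\}$.

**Lemma 8.** *Suppose that every subset sum of $x_1,\ldots,x_t$ lies in $\Lambda$. Then*

1. *there are at most $H$ indices $i$ such that $x_i$ is not spanned by $(x_j:j\ne i)$; and*
2. *some relation has at most $H$ zero entries.*

*Proof.* Any $H+1$ indices have two distinct subsets with the same sum, so they support a non-zero relation. This proves (1). For (2), take a relation with maximal support. ∎

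## 3 The Anagram-Free Chromatic Number of Pseudogrids

The *$a\times b$ cylinder* is the Cartesian product of a cycle on $\mathbb Z_b$ and a path on $[a]$. Its vertex $(j,y)$ lies in column $j$ and row $y$, with rows numbered upwards.

**Lemma 9.** *For $b\ge a\ge3$, the $a\times b$ cylinder is a minor of a square grid of side $O(\sqrt{ab})$.*

*Proof.* Let $t:=\lceil\sqrt{b/a}\,\rceil$ and cut the grid of side $4ta$ into $a\times a$ blocks. Stretching a Hamiltonian cycle of the $2t\times2t$ grid by a factor of two gives a cycle of blocks that passes straight through at least $4t^2$ of them. Run $a$ parallel tracks along this cycle, using nested L-shapes at its turns. The tracks form $a$ disjoint cycles. The straight blocks supply $4t^2a\ge b$ disjoint paths that cross these cycles in order. ∎

The *wall* $W$ is obtained from the $a\times2b$ cylinder by deleting each vertical edge $(x,y)(x,y+1)$ with $x+y$ odd. It has maximum degree $3$, so any graph with a $W$ minor contains a subdivision of $W$. In this section $F:=W$.

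Contracting all edges $(2j,y)(2j+1,y)$ turns $W$ into the $a\times b$ cylinder $\mathcal C$. Each path or cycle of $\mathcal C$ *lifts* to $W$ by reinserting contracted edges where needed, and lifting preserves disjointness. The unit squares of $\mathcal C$ lift to hexagons, called *bricks*. We describe subgraphs in the coordinates of $\mathcal C$ and use the same names for their lifts.

Set
$$m:=2H+2,\qquad\lambda:=6m+4,\qquad T:=468,\qquad S:=4T^2H.$$
A *site* is a subgrid of $\mathcal C$ with $7$ rows and $\lambda$ columns, which we number locally from $1$. A *station* is a vertical stack of $3m$ sites. Take $a:=21m$ and $b:=S(\lambda+2m)$. Then $\mathcal C$ consists of $S$ stations, with $2m$ free columns between consecutive stations. We write $(s,j)$ for the $j$th site from the bottom of station $s$.

### 3.1 Proof Outline

1. Each site contains a cycle, its *hub*, made of two paths $R$ and $B$ with equally coloured ends.
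2. Once a hub is chosen, we route long disjoint cycles, called *loops*, around the cylinder. Each loop can be spliced into $R$, spliced into $B$, or left unused.
3. Lemma 8 lets us choose among these options so that the weights of the loops cancel. The errors that remain are all located at the hub.
4. We choose the hub at a site that is rare for few loops. Each of the other loops can then cancel these errors using detours in other stations.

### 3.2 Finding Paths Through Well-Separated Bricks

The *core* of a site consists of rows $2,\ldots,5$ and columns $3,\ldots,\lambda-2$. Divide the bricks of the core into $12$ *classes*, according to their lower row and their left column modulo $4$.

Two distinct vertices of a brick split it into two paths. The difference of these paths, in either order, is a *switch vector*. A *move* is a sum of switch vectors of zero or more distinct bricks from one class. The negative of a move is again a move. The following routing lemma is proved in Appendix A.

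**Lemma 10.** *For every move $\mu$ of a site, there are paths $P$ and $P'$ of $W$ with $P'-P=\mu$. Both lie in rows $1,\ldots,6$ of the site and join the two ends of row $6$.*

A *signing* of a cycle is a vector that is $\pm1$ on its edges and $0$ elsewhere.

**Lemma 11.** *Every signing of the lift of a cycle in the core is a sum of $156$ moves.*

*Proof.* First consider one brick, with consecutive edges $e$ and $f$. The switch vectors with positive parts $\{e,f\}$ and $\{f\}$ differ by $2e$. Any signing of the brick is obtained from a fixed switch vector by adding at most six vectors of the form $\pm2e$. It is therefore a sum of at most $13$ switch vectors.

Now consider the bricks enclosed by the given cycle. Each edge of the cycle lies in exactly one of them, and each of their other edges lies in exactly two. Sign these bricks by keeping the given signs on the cycle and giving every other edge opposite signs in its two bricks. These signings sum to the given one. Grouping their switch vectors by class gives $12\cdot13=156$ moves. ∎

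### 3.3 Hubs

Fix a site $\xi$. For $p\in[3m]$, call columns $2p+1$ and $2p+2$ the *$p$th pair*.

For each $p\in\{m+1,\ldots,2m\}$, consider the edge of row $3$ that joins the $p$th pair. Since $m>c$, two of these edges have left endpoints $u,v\in V(W)$ of the same colour. Take the boundary of the rectangle formed by rows $2,\ldots,4$ and columns $3,\ldots,\lambda-2$. Divert its top side around one unit square so that it uses the first of these edges. Likewise, divert its bottom side so that it uses the second.

The resulting cycle $Z$ is the *hub* of $\xi$. It consists of two $u$–$v$ paths: $R$, which contains the left side of the rectangle, and $B$, which contains the right side.

For $i\in[m]$, let $Q_i$ be the brick between rows $4$ and $5$ on the $i$th pair. It meets $Z$ in a subpath of $R$ in row $4$. Consider the three-edge path of $\mathcal C$ that comes down from row $6$, uses the top edge of $Q_i$, and returns to row $6$. Its lift meets $Q_i$ in a path $I_i$ in row $5$. Both $Q_i\cap Z$ and $I_i$ have at least one edge.

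Let $g_i$ be the signing of $Q_i$ that is $-1$ on these two paths and $+1$ elsewhere. If a cycle $C$ is disjoint from $Z$ and meets $Q_i$ exactly in $I_i$, then
$$R+g_i+C$$
is a $u$–$v$ path. We say that $C$ has been *spliced* into $R$. Define $Q'_i$, $I'_i$ and $g'_i$ in the same way on the $(3m+1-i)$th pair. These allow a cycle to be spliced into $B$. The $2m$ bricks $Q_i,Q'_i$ are pairwise disjoint.

By Lemma 11, we may fix moves $\mu_{i,1}(\xi),\ldots,\mu_{i,T}(\xi)$ such that
$$\sum_{\tau=1}^{312}\mu_{i,\tau}(\xi)=g'_i-g_i,\qquad\sum_{\tau=313}^{468}\mu_{i,\tau}(\xi)=B-R.\tag{1}$$

### 3.4 Finding a Frequent Site

Give each station $s$ an *offset* $o_s\in\{0,\ldots,2m-1\}$ and a *type* $\tau_s\in[T]$. Loop $i$ will cross station $s$ through the site $(s,o_s+i)$, where it will have a detour of weight
$$x_{i,s}:=w\big(\mu_{i,\tau_s}(s,o_s+i)\big).$$
A site $(s,j)$ is *$(i,\tau)$-rare* if $w(\mu_{i,\tau}(s,j))$ is not spanned by $(x_{i,s'}:s'\ne s,\ \tau_{s'}=\tau)$. It is *$i$-frequent* if it is not $(i,\tau)$-rare for any $\tau\in[T]$.

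**Lemma 12.** *For some choice of offsets and types, there is a site $(s,j)$ with $m<j\le2m$ that is $i$-frequent for at least $H+1$ values of $i\in[m]$.*

*Proof.* Choose all offsets and types uniformly and independently. Fix $i$ and $\tau$. Moves in different stations have disjoint supports, so Lemma 8(1) applies to $(x_{i,s}:\tau_s=\tau)$. Hence there are at most $H$ stations $s$ such that $\tau_s=\tau$ and $(s,o_s+i)$ is $(i,\tau)$-rare.

Whether a given site $(s,j)$ is $(i,\tau)$-rare does not depend on $(o_s,\tau_s)$. Taking expectations therefore gives
$$\frac1{2mT}\sum_s\sum_{j=i}^{i+2m-1}\mathbb P\big((s,j)\text{ is }(i,\tau)\text{-rare}\big)\le H.$$
The range of $j$ includes $m+1,\ldots,2m$. Sum over $i$ and $\tau$, and average over the $Sm$ sites with $m<j\le2m$. In some outcome, one of these sites is rare for at most $2mT^2H/S=m/2$ pairs $(i,\tau)$. It is then $i$-frequent for at least $m/2=H+1$ values of $i$. ∎

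### 3.5 Wrapping Up

*Proof of Lemma 3.* We show that if $G$ contains a subdivision of $W$, then it contains an anagram. Since $ab\in O(H^3)$, Lemma 9 then implies that $k\in O(H^{3/2})$ for every anagram-free colouring, as required.

Let $\xi=(s_0,j_0)$ be given by Lemma 12, and let $I$ be the set of indices $i$ for which it is $i$-frequent. We use the hub of $\xi$. For each $i\in I$, there are coefficients $\epsilon_{i,s}\in\{0,\pm1\}$, for $s\ne s_0$, such that
$$\sum_{s\ne s_0:\ \tau_s=\tau}\epsilon_{i,s}x_{i,s}=w(\mu_{i,\tau}(\xi))\qquad\text{for every }\tau\in[T].\tag{2}$$

For each $i\in I$ we construct a loop $C_i$. It consists of the top edges of $Q_i$ and $Q'_i$, joined by a lower and an upper strand that run around the cylinder.

- **In station $s_0$.** The strands rise from the top corners of $Q_i$, in columns $2i+1$ and $2i+2$, to rows $6$ and $7$ respectively of the site $(s_0,j_0+i)$. They then leave the station to the left. They return from the right to $Q'_i$ along the mirror images of these paths. On each side, the paths form nested L-shapes that lie above $Z$.
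- **In a station $s\ne s_0$.** The upper strand follows row $7$ of the site $(s,o_s+i)$. The lower strand follows the path $P$ that Lemma 10 gives for the move $\epsilon_{i,s}\mu_{i,\tau_s}(s,o_s+i)$.
- **Between stations.** All of the at most $2m$ strands must shift vertically by the same amount. Each does so in its own free column. The highest strand goes first for an upward shift, and the lowest goes first for a downward shift.

The loops are disjoint from each other and from $Z$. Of the $2m$ splicing bricks, $C_i$ meets only $Q_i$ and $Q'_i$, and it meets them in $I_i$ and $I'_i$.

By (2), replacing $P$ with $P'$ in all stations $s\ne s_0$ of type $\tau$ adds $w(\mu_{i,\tau}(\xi))$ to the weight of $C_i$. By (1), we can therefore add $w(g'_i-g_i)$ to this weight, and we can independently add $w(B-R)$.

Let $y_i:=w(C_i+g'_i)$. Any subset sum of the vectors $C_i+g'_i$ is a path minus $B$, so all subset sums of the $y_i$ lie in $\Lambda$. Since $|I|>H$, Lemma 8(2) gives a non-zero relation $z$ on $(y_i:i\in I)$. We may assume that $z_{i_0}=1$ for some $i_0$.

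If $z_i=-1$, splice $C_i$ into $B$. This adds $y_i$ to the weight of $B$. If $z_i=1$, add $w(g'_i-g_i)$ to the weight of $C_i$ and splice it into $R$. This adds $y_i$ to the weight of $R$. Finally, add a further $w(B-R)$ to the weight of $C_{i_0}$.

We obtain two internally disjoint $u$–$v$ paths whose weights differ by
$$w(R-B)+\sum_{i\in I}z_iy_i+w(B-R)=0.$$
Lemma 7 now gives an anagram. ∎

*Proof of Theorem 4.* Take $c=\chi_{\rm af}(G)$. By Lemma 3, the largest grid minor of $G$ has side $O(H^{3/2})$. By (R2), the treewidth of $G$ is $O(H^{14})$, and it is $O(H^{3/2})$ in a proper minor-closed class. Apply (R3), using $\log n\le H$ for the first statement. ∎

## 4 The Anagram-Free Chromatic Number of Subdivided Cliques

The lower bound in Theorem 5 comes from the following lemma.

**Lemma 13.** *If an $n$-vertex graph $G$ contains a subdivision of $K_N$, where $N\ge2$, then $\chi_{\rm af}(G)\in\Omega(N/(\log N\log n))$.*

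### 4.1 Proof Outline

Lemma 8 provides red and blue cycles of equal total weight. Joining the cycles of each colour creates $O(H)$ errors. Reserving $H$ detours for each error, as in Section 3, would require about $H^2$ branch vertices.

Instead, we show that a single *reservoir* of $O(H)$ random detours can correct about $H$ errors in succession, provided that each error avoids a small exceptional set. We give each join $O(\log H)$ random options, so that any reservoir can pay for more than half of any list of joins. Thus $O(\log H)$ reservoirs pay for all of them.

### 4.2 A Reservoir Lemma

Let $\pi$ be a probability distribution on $\mathbb Z^c$. A list of vectors is a *reservoir of capacity $q$* if there are sets $A_0,\ldots,A_q$ of its subset sums such that $0\in A_0$ and
$$\pi\{d:x+d\in A_{j+1}\}\ge9/10\qquad\text{for all }0\le j<q\text{ and }x\in A_j.$$

**Lemma 14.** *Let $\gamma:=1/4000$ and $M\ge H/\gamma$. Let $d_1,\ldots,d_M$ be random vectors such that*

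- *(a) all their subset sums lie in $\Lambda$;*
- *(b) conditional on $d_1,\ldots,d_{t-1}$, the law of $d_t$ is within total variation distance $1/40$ of $\pi$; and*
- *(c) their joint law is unchanged by negating any fixed subset of them.*

*Then, with probability at least $1-3\cdot2^{-\gamma M}$, they form a reservoir of capacity $\lfloor\gamma M/7\rfloor$.*

*Proof.* Let $\eta$ be uniform on $\{0,1\}^M$ and independent of the vectors, and put $X_t:=\sum_{s\le t}\eta_sd_s$. Let $f_t(x)$ be the number of subsets of $[t]$ whose vectors sum to $x$. Define
$$D_t:=\{d:f_{t-1}(X_{t-1}+d)<f_{t-1}(X_{t-1})/25\},$$
and let $Y_t$ be the number of $s\le t$ with $\eta_s=1$ and $d_s\in D_s$.

*Step 1: $Y_M$ is usually small.* Fix $d_1,\ldots,d_M$. Let $Z_t(x)$ be the sum of $(6/5)^{Y_t}$ over all $(\eta_1,\ldots,\eta_t)$ with $X_t=x$. We claim that
$$Z_t(x)\le\sqrt{2^tf_t(x)}.$$
This holds for $t=0$. For the induction step, put $\alpha:=f_{t-1}(x)$ and $\alpha':=f_{t-1}(x-d_t)$, so that $f_t(x)=\alpha+\alpha'$. Then
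$$Z_t(x)=Z_{t-1}(x)+\kappa Z_{t-1}(x-d_t),$$
where $\kappa=6/5$ if $\alpha<\alpha'/25$ and $\kappa=1$ otherwise. In both cases $\sqrt\alpha+\kappa\sqrt{\alpha'}\le\sqrt{2(\alpha+\alpha')}$. The first case uses $7/5<\sqrt2$, and the second is the Cauchy–Schwarz inequality. This proves the claim.

In particular, $Z_M(x)\le2^M$. Summing over $x\in\Lambda$ gives
$$\mathbb E\big[(6/5)^{Y_M}\big]\le2^H.\tag{3}$$

*Step 2: the sets $D_t$ are usually small.* Let $V:=\sum_{t=1}^M(\pi(D_t)-1/40)$. The history $(d_s,\eta_s)_{s<t}$ determines $D_t$. By (b), the conditional probability that $Y_t=Y_{t-1}+1$ is at least $(\pi(D_t)-1/40)/2$. The conditional expectation of $(5/6)^{Y_t-Y_{t-1}}$ is therefore at most $\exp(-(\pi(D_t)-1/40)/12)$. Iterating,
$$\mathbb E\big[(5/6)^{Y_M}e^{V/12}\big]\le1.$$
With (3) and the Cauchy–Schwarz inequality, this gives $\mathbb E[e^{V/24}]\le2^{H/2}$. Hence
$$\mathbb P(V\ge M/40)\le2^{H/2}e^{-M/960}\le2^{-5\gamma M}.$$
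For given $d_1,\ldots,d_M$, call $\eta$ *exceptional* if $V\ge M/40$. By Markov's inequality, the following holds except with probability $2\cdot2^{-2\gamma M}$:
$$\text{at most }\tfrac12\,2^{(1-3\gamma)M}\text{ vectors }\eta\text{ are exceptional.}\tag{4}$$

*Step 3: popular sums have popular neighbours.* Assume (4), and let $x$ satisfy $f_M(x)\ge2^{(1-3\gamma)M}$. Let $\mathcal E$ be the set of non-exceptional $\eta$ with $X_M=x$, so $|\mathcal E|\ge f_M(x)/2$.

Choose $\eta\in\mathcal E$ and $t\in[M]$ uniformly, and independently choose $d$ according to $\pi$. Then $\mathbb P(d\in D_t)\le1/20$. So, for all $d$ in a set of $\pi$-measure at least $9/10$, we have $\mathbb P_{\eta,t}(d\in D_t)\le1/2$.

Fix such a $d$. For some $t$, at least $f_M(x)/4$ members of $\mathcal E$ have $d\notin D_t$. Group these members by their suffix $(\eta_t,\ldots,\eta_M)$. A suffix determines the value $x'$ of $X_{t-1}$, and it is shared by at most $f_{t-1}(x')$ members. The same suffix extends to $f_{t-1}(x'+d)\ge f_{t-1}(x')/25$ representations of $x+d$. Summing over suffixes gives
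$$f_M(x+d)\ge f_M(x)/100.\tag{5}$$

*Step 4: zero is popular.* Negating those $d_s$ with $\eta_s=1$ turns $f_M(X_M)$ into the number of representations of $0$, by taking symmetric differences with the support of $\eta$. By (c), $f_M(0)$ and $f_M(X_M)$ therefore have the same law. Consequently,
$$\mathbb P\big(f_M(0)<2^{(1-2\gamma)M}\big)\le2^H2^{-2\gamma M}\le2^{-\gamma M}.$$

Suppose that this event does not occur and that (4) holds. Put
$$A_j:=\{x:f_M(x)\ge100^{-j}2^{(1-2\gamma)M}\}.$$
Since $100^j\le2^{\gamma M}$ for $j\le\gamma M/7$, inequality (5) shows that these sets have the required property. ∎

### 4.3 Finding and Joining the Cycles

*Proof of Lemma 13.* Let $F:=K_N$. Choose a matching $\mathcal U$ of at least $(N-c)/2$ edges of $F$, each with equally coloured ends. Call its edges *units*, and write $p^-$ and $p^+$ for the ends of a unit $p$.

*Exchanging* distinct units $p$ and $q$ means replacing these two edges by $p^-q^-$ and $p^+q^+$. This changes the weight by
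$$e(p,q):=w(p^-q^-)+w(p^+q^+)-w(p)-w(q).$$
If $p$ and $q$ lie on disjoint cycles, the exchange merges the cycles. Applied to the path $p^-p^+q^-q^+$, it gives the path $p^-q^-p^+q^+$. Thus the same vectors describe both joins and detours.

Let $\pi$ be the law of $\sigma e(p,q)$, where $(p,q)$ is a uniform ordered pair of distinct units and $\sigma$ is an independent uniform sign. In this section, set
$$m:=3H,\qquad r:=\lceil\log m\rceil+3,\qquad L:=20r,\qquad\beta:=42/\gamma,$$
and let $Q:=3m(2L+2r\beta)+L\in O(H\log H)$.

We show that $G$ contains an anagram if $|\mathcal U|\ge80Q$. For an anagram-free colouring it follows that $N<c+160Q$. Hence $H\in\Omega(N/\log N)$, which proves the lemma.

**The random cycles.** We construct three *teams* of $m$ cycles each. Every cycle $C$ has the following positions for units:

- $L$ in-ports $\mathrm{in}_l(C)$ and $L$ out-ports $\mathrm{out}_l(C)$, for $l\in[L]$;
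- $r$ *banks* of $\beta$ *switches*, where a switch is a pair of consecutive positions.

There are also $L$ positions $\rho_1,\ldots,\rho_L$ that belong to no cycle. Fill all $Q$ positions with distinct units, uniformly at random.

A cycle whose units are $p_1,p_2,\ldots$ is initially $p_1^-p_1^+p_2^-p_2^+\cdots$. Give each switch $(p,q)$ an independent uniform sign $\sigma$, and exchange $p$ and $q$ if $\sigma=-1$. Toggling this switch to its other state then adds $\sigma e(p,q)$ to the weight of its cycle.

Whatever positions have been revealed, two unrevealed positions hold a pair whose law is within distance $2Q/|\mathcal U|\le1/40$ of uniform.

For each team, each $j\in[r]$, and each set of at least $H$ cycles in that team, consider the toggle vectors in the $j$th banks of these cycles. They satisfy the hypotheses of Lemma 14 with $M\ge42H/\gamma$; condition (a) holds because they are weights of signings of disjoint $4$-cycles. Except with probability
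$$3r\cdot2^{3H}\cdot3\cdot2^{-42H}<1/4,$$
all of these lists are reservoirs of capacity $2m$.

In each team, use Lemma 8(2) to label at least $2H$ cycles red or blue, so that the red and blue totals are equal. We may assume that at least $H$ cycles are red. At least one is blue, because cycle weights are non-negative and non-zero.

The $j$th banks of the red cycles form *reservoir $j$* of the team. We choose the labels, and the sets $A_0,A_1,\ldots$ of each reservoir, by a fixed rule that depends only on that team.

**Paying for joins.** Fix a team, condition on its positions and signs, and suppose that its $r$ reservoirs have capacity $2m$.

A *link* is a triple $(C,C',\sigma)$, where $C$ and $C'$ are distinct cycles outside this team and $\sigma\in\{\pm1\}$. Its $l$th *error* is
$$\sigma e(\mathrm{out}_l(C),\mathrm{in}_l(C')).$$
A set of links is *admissible* if its first entries are distinct and its second entries are distinct. Such a set has at most $2m$ links, and these links involve pairwise distinct ports.

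A reservoir *processes* an admissible set as follows. It starts in state $0$ and considers the links in a fixed order. Suppose that it has accepted $i$ links and is in state $x\in A_i$. It examines the errors of the next link in turn. At the first error $d$ with $x-d\in A_{i+1}$, it accepts the link with that error and moves to state $x-d$. If there is no such error, it rejects the link.

Fix a reservoir and an admissible set of $t\ge1$ links, and reveal ports only when they are examined. Each sign has probability $1/2$ in the definition of $\pi$. So each examination fails with conditional probability at most
$$2\cdot\tfrac1{10}+\tfrac1{40}<\tfrac14.\tag{6}$$
The probability that at least $t/2$ links are rejected is thus at most $2^t2^{-Lt/2}$.

There are at most $(8m^2)^t$ admissible sets of size $t$, and $16m^2\le2^{2r}$. Summing over all teams, reservoirs and admissible sets gives a failure probability of at most
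$$3r\sum_{t\ge1}2^{-8rt}<1/4.$$

Outside this event, every reservoir rejects fewer than half of the links of every non-empty admissible set. Pass the links rejected by one reservoir to the next. Since $2^{r-2}\ge2m$, we obtain:

**(P1)** *For each team and each admissible set of links outside it, reservoirs $1,\ldots,r-2$ of that team together accept all the links.*

We need one more property. Condition on team $2$, and let $A$ and $A'$ be the sets $A_1$ of its reservoirs $r-1$ and $r$.

**(P2)** *For all distinct cycles $C,C'$ in team $1$, there is an $l\in[L]$ with $-e(\rho_l,\mathrm{in}_l(C))\in A$ and $e(\rho_l,\mathrm{in}_l(C'))\in A'$.*

For fixed $C$ and $C'$, (6) shows that each $l$ fails with conditional probability less than $1/2$. So (P2) fails with probability at most $m^22^{-L}<1/4$. The three failure probabilities sum to less than $1$, so we can fix an outcome in which (P1) and (P2) hold.

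**The two paths.** List all red cycles, beginning with a cycle $C$ of team $1$. List all blue cycles, beginning with a cycle $C'$ of team $1$. Consecutive red cycles define links of sign $+1$, and consecutive blue cycles define links of sign $-1$.

Assign each link to a team that contains neither of its cycles. Each team receives an admissible set, so by (P1) every link is accepted with some error. Perform the corresponding exchanges. This produces one red cycle and one blue cycle.

The in-ports of $C$ and $C'$ are still intact. Take $l$ from (P2), and put $\rho:=\rho_l$, $p:=\mathrm{in}_l(C)$ and $p':=\mathrm{in}_l(C')$. Replace the edge $p$ by $\rho^-p^-$ and $\rho^+p^+$, and do the same with $p'$. We now have two internally disjoint $\rho^-$–$\rho^+$ paths. The red weight minus the blue weight is
$$(\text{the sum of the accepted errors})+e(\rho,p)-e(\rho,p').$$

The final states of the reservoirs used in (P1), together with the two vectors in (P2), sum to the negative of this difference. Each of these vectors is a subset sum of a different reservoir. The switches of these reservoirs are disjoint and lie intact on the red path. Toggling the corresponding switches makes the two weights equal, and Lemma 7 gives an anagram. ∎

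### 4.4 Wrapping Up

*Proof of Theorem 5.* A subdivision of $K_N$ with at most $\ell$ division vertices per edge has at most $(\ell+1)N^2$ vertices. The lower bound therefore follows from Lemma 13.

For the upper bound, let $g:=\lfloor(c-1)/16\rfloor$. Give the vertices $i$ of $K_N$ distinct labels $(g_i,j_i)\in[g]\times[\lceil N/g\rceil]$. Replace each edge $ii'$ by a path whose interior consists of an *arm* of $i$ followed by an arm of $i'$. An arm of $i$ consists of four *segments*, of types $1,2,3,4$, each with $5^{j_i}$ vertices. There are at most $8\cdot5^{\lceil N/g\rceil}$ division vertices per edge.

By (R1), we can write an anagram-free word on four letters along the interior of each subdivided edge. Colour each vertex in an arm of $i$ by the triple consisting of $g_i$, its type and its letter. Give all branch vertices one further colour. This uses $16g+1\le c$ colours.

Suppose that $P$ is an anagram, with halves $P_1$ and $P_2$. Because of the letters, $P$ contains a branch vertex. Its halves therefore contain the same positive number of branch vertices.

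At most three segments contain an end of $P$ or its middle edge. Choose a type that none of these segments has. Every segment of this type that meets $P$ lies entirely in one half. Let $a_i$ and $b_i$ be the numbers of these segments that lie in arms of $i$ and belong to $P_1$ and $P_2$, respectively. A path meets at most four arms of $i$, so $a_i,b_i\le4$. Comparing colour counts and using the uniqueness of base-$5$ expansions gives $a_i=b_i$ for every $i$.

Let $i$ be the last branch vertex of $P_1$ and let $i'$ be the first branch vertex of $P_2$. After reversing $P$ if necessary, the arm of $i$ on the edge $ii'$ lies in $P_1$. Thus $b_i=a_i\ge1$.

The path $P_2$ can meet an arm of $i$ only after its last branch vertex $i''$, on the edge $i''i$. Hence $b_i=1$. Moreover $i''\ne i'$, because $P$ has already traversed $ii'$. So each half has at least two branch vertices. But then $P_1$ also contains the whole arm along which it reaches $i$, which gives $a_i\ge2$, a contradiction. ∎

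## 5 The Anagram-Free Chromatic Number of Cubic Graphs

In an unsubdivided graph, merging two cycles across a $4$-cycle preserves their vertex set, so it creates no error. It remains to ensure that the cycles selected by the pigeonhole principle can be merged. We do this with a linear code. A related notion, for spanning sets of edges, was studied by Alon [1].

**Lemma 15.** *For infinitely many $N$, there are a connected graph $J$ on $[N]$ of maximum degree $O(1)$ and a subspace $\mathcal K\subseteq\mathbb F_2^N$ of dimension at least $N/2$ such that the support of every non-zero member of $\mathcal K$ induces a connected subgraph of $J$.*

*Proof.* Let $\mathcal K$ be the kernel of a matrix given by (R4). Start with a path on $[N]$, and join any two indices whose columns have a one in a common row.

Next take $\lceil2/\delta^2\rceil$ independent uniform permutations $\theta$ of $[N]$, and add all edges $v\theta(v)$ with $v\ne\theta(v)$. For disjoint sets $X$ and $Y$ of size at least $\delta N$, one permutation satisfies $\theta(X)\cap Y=\emptyset$ with probability at most $e^{-\delta^2N}$. Since $3^Ne^{-2N}<1$, we can choose the permutations so that every two such sets are joined by an edge.

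Consider the subgraph of $J$ induced by the support of a non-zero kernel vector. Each row of the matrix meets at most one of its components. The indicator vector of each component is therefore itself in the kernel. So every component has at least $\delta N$ vertices, and there can be only one. ∎

*Proof of Theorem 6.* Take $J$ and $\mathcal K$ from Lemma 15. Let $J'$ have vertex set $[N]\times\{0,1\}$, with distinct vertices $(v,a)$ and $(v',a')$ adjacent when $v=v'$ or $vv'\in E(J)$. All degrees of $J'$ lie between $3$ and an absolute constant $\Delta$.

Replace each vertex $x$ of $J'$ by a cycle $U_x$ of length $2\deg(x)$. Assign the edges of a perfect matching of $U_x$ bijectively to the edges of $J'$ at $x$. For each edge $xy$ of $J'$, join its two assigned edges by two new edges so as to form a $4$-cycle. The result is a connected cubic graph $G$ with $n\le4\Delta N$ vertices.

If $J'[X]$ is connected, then $G$ has a cycle with vertex set $\bigcup_{x\in X}V(U_x)$. To obtain it, merge the cycles $U_x$ across the $4$-cycles that correspond to a spanning tree of $J'[X]$.

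Now colour $G$ with $c\le\epsilon n$ colours. For a sufficiently small constant $\epsilon>0$, the number of histograms of vertex sets is at most
$$\binom{n+c}{c}\le\big(e(1+1/\epsilon)\big)^{\epsilon n}<2^{N/2}.$$
Hence there are distinct $a,b\in\mathcal K$ such that $\bigcup_vV(U_{(v,a_v)})$ and $\bigcup_vV(U_{(v,b_v)})$ have the same histogram. Let $D$ be the support of $a+b$. Removing the common cycles leaves disjoint sets
$$X:=\bigcup_{v\in D}V(U_{(v,a_v)}),\qquad Y:=\bigcup_{v\in D}V(U_{(v,b_v)})$$
with $h(X)=h(Y)$.

Since $J[D]$ is connected, each of $X$ and $Y$ is the vertex set of a cycle. For any $v\in D$, an edge between $U_{(v,0)}$ and $U_{(v,1)}$ joins these two cycles. Thus $G$ has a path that visits all of $X$ and then all of $Y$, and this path is an anagram. ∎

## A Proof of Lemma 10

Suppose that the bricks of $\mu$ lie between rows $y$ and $y+1$, where $2\le y\le4$. Begin with the path that starts at the left end of row $6$, descends column $1$ to row $y$, follows that row, and climbs column $\lambda$ to the right end of row $6$.

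Consider a brick $Q$ of $\mu$, in columns $j$ and $j+1$. The union of $Q$ and its six neighbouring bricks is bounded by an $18$-cycle $O$. This cycle is disjoint from $Q$, and the six vertices of $Q$ have distinct neighbours on it.

The cycle $O$ lies in rows $y-1,\ldots,y+2$ and columns $j-1,\ldots,j+2$. It therefore stays within rows $1,\ldots,6$ and avoids columns $1$ and $\lambda$. Different bricks of $\mu$ have left columns at least four apart, so their surrounding cycles occupy disjoint sets of columns.

Let $s$ and $t$ be the first and last vertices of our path on $O$. They are distinct, since they lie on opposite sides of $Q$ in row $y$. Let $p$ and $q$ be the vertices that define the switch vector of $Q$, and let $p'$ and $q'$ be their neighbours on $O$.

Since $O$ is $2$-connected, it contains two disjoint, possibly trivial, paths from $\{s,t\}$ to $\{p',q'\}$. Replace the $s$–$t$ portion of our path by these two paths, the edges $pp'$ and $qq'$, and one of the two $p$–$q$ paths in $Q$.

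Do this for every brick of $\mu$. Using the negative path of each switch vector gives $P$, and using the positive path gives $P'$. The two paths agree elsewhere, so $P'-P=\mu$. ∎
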